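# A Central Limit Theorem for Disclosure Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender holds many independent records about an unknown state. She can omit some records and censor the others, and the receiver does not know how many she has. We solve this game in large samples, for smooth parametric models and general censoring technologies under which no state can pass for a weakly better one. When the number of records obeys a central limit theorem, the receiver's action in every truth-leaning equilibrium is asymptotically a sum of credits, one for each record. The credit is obtained from the score by isotonic regression followed by a cutoff that extends Dye's. This gives the exact amount of Fisher information that survives strategic disclosure. For a normal mean and a Poisson number of records, it is one half. When information is lost, the sender tells the whole truth with probability tending to one half, and no test consistently detects her omissions. We also find the receiver's error when the number of records is more dispersed, and the sharp threshold of dispersion below which omission costs him nothing.

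**JEL Codes:** C11, C72, D82, D83

> *Men mark when they hit, and never mark when they miss.*
> Francis Bacon, *Of Prophecies*

## 1. Introduction

Evidence that cannot be forged can still be selected. A fund family starts many funds in private, closes some, and chooses how far back the published record of each survivor goes. Every return shown to an investor is real. But he does not know how many funds were started or when, so he cannot tell what is missing. How much does he learn about the family's skill?

The investor and the family play a *disclosure game*. Two cases are classical. If the amount of evidence is known, skepticism forces all of it out. If the sender has at most one signal, she discloses it when it exceeds a cutoff. For richer evidence, general theory describes the equilibrium through optimization over sets of possible datasets. That description does not say what the receiver's action looks like when the dataset is large, or how accurate it is.

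Two features make the problem hard. First, whether a record is good news depends on the other records, since a given return may raise a low estimate and lower a high one. Second, the number of disclosed records is itself evidence, since it affects how many the receiver believes to be hidden. So the game does not split into one game for each record.

We show that it does split in the limit. The sender has $N$ independent records from a smooth parametric model. She may omit any of them and censor the rest. The receiver knows only the distribution of $N$, whose mean $n$ tends to infinity. His action is his posterior expectation of a function of the state, and the sender wants it to be high.

### 1.1. Preview of results

Our main result is a central limit theorem for the equilibrium action (Theorem 1). Suppose that $N$ is approximately normal with variance $\varphi n$. The receiver then acts as if he assigned a credit to each record and added the credits up. He uses the least noisy credit function that tracks the state and never rewards omission. Its variance replaces the Cramér–Rao bound and does not depend on the prior.

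The credit function has an explicit form (Corollary 2). One first solves a disclosure game with a single record, whose face value is its score. One then applies a cutoff determined by $\varphi$. For $\varphi<1$ this is the cutoff of Dye (1985). For $\varphi>1$ it lies above the mean, so that moderately good news earns nothing.

We also describe the sender's behavior (Theorem 3). When information is lost, she discloses everything with probability tending to $1/2$, whatever the model and the technology. Otherwise she omits $O(\sqrt n)$ records, and her message still looks like a complete dataset.

Finally, we vary the uncertainty about $N$. When its standard deviation is much larger than $\sqrt n$ but smaller than $n$, the receiver's leading error is an explicit multiple of $(N-n)/n$ (Theorem 4). Omission destroys no information if and only if this standard deviation is $o(\sqrt n)$ (Theorem 5).

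### 1.2. Related literature

Grossman (1981) and Milgrom (1981) establish unraveling. Dye (1985) and Jung and Kwon (1988) show that it fails when the sender may be uninformed. Shin (2003) and Dziuda (2011) study uncertain amounts of binary evidence. Hart, Kremer, and Perry (2017) introduce truth-leaning equilibrium and show that it gives the receiver his commitment payoff. Rappoport (2025) and Jiang (2019) characterize its outcome for finite and countable evidence spaces, respectively. Under quadratic loss, that outcome is an isotonic regression (Robertson, Wright, and Dykstra, 1988). We take these results as our starting point. Jiang also solves a game in which one trading record can be censored from the left. His statistic, the best trailing performance, reappears in our credit function for a family of funds.

The closest paper is Gao (2022). She studies finitely many states and outcomes, with a continuum of data whose mass is uncertain. She shows that senders imitate the data of better states, that only outcomes with extreme likelihood ratios matter, and that the outcome approaches full information as uncertainty about the mass vanishes. Her limit removes sampling error, so it is a law of large numbers. We keep sampling error and allow continuous states, general outcomes, and censoring within records. This yields the rate of learning, the limiting distribution, and the information lost. Theorem 4 is a local counterpart of her result on extreme outcomes.

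Di Tillio, Ottaviani, and Sørensen (2021) compare the informativeness of selected and random samples. Kasy and Spiess (2024) study statistical decisions subject to the monotonicity constraint that selective reporting imposes. Antić and Pei (2026) study selection across generations, and Cao and Sun (2026) study large pools of evidence with a naive receiver.

Our methods borrow from asymptotic statistics (van der Vaart, 1998). Minimizing variance over constrained influence functions, and the clipped scores that result, go back to Huber (1964) and Hampel (1974). Rieder (2014) studies efficiency bounds with cones in place of linear spaces. Our lower bound integrates by parts over the state, as the van Trees inequality does (Gill and Levit, 1995). The new steps are an information inequality for all rules that never reward omission, and the construction of such a rule that attains it.

### 1.3. Outline of the paper

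Section 2 sets up the game. Section 3 states the main results, and Section 4 applies them to normal samples and trading records. Section 5 concludes. The appendix contains the proofs.

## 2. Disclosure Games with Many Records

There is a sender (she) and a receiver (he). The state $\theta$ lies in a compact convex set $\Theta\subset\mathbb R^d$ with nonempty interior. The common prior has a density $\pi$ that is bounded and bounded away from zero on $\Theta$.

### 2.1. Evidence

A *record* is a point in a Polish space $\mathcal X$. Given $\theta$, the records $X_1,X_2,\dots$ are independent with distribution $P_\theta$. Let $e_k=(X_1,\dots,X_k)$. The sender privately observes $e=e_N$, where $N$ is independent of the state and the records, with mean $n$ and variance $\sigma_n^2$. The evidence space is $E=\bigsqcup_{k\ge0}\mathcal X^k$. We consider a sequence of games in which $n\to\infty$ and only the distribution of $N$ changes.

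Write $P_\theta f=\int f\,dP_\theta$. We assume the usual regularity. Each $P_\theta$ has a density $p_\theta$ with respect to a fixed $\sigma$-finite measure, and $\theta\mapsto\sqrt{p_\theta}$ is continuously differentiable in $L^2$ on a neighborhood of $\Theta$. Its derivative is $\frac12s_\theta\sqrt{p_\theta}$, where $s_\theta$ is the *score*. We use jointly measurable versions of $p$ and $s$.

It follows that $P_\theta s_\theta=0$ and that the Fisher information $I(\theta)=P_\theta[s_\theta s_\theta^\top]$ is continuous. Also, for bounded measurable $a$, the map $\theta\mapsto\mathbb E_\theta a(e_k)$ is continuously differentiable, with
$$\nabla\mathbb E_\theta a(e_k)=\mathbb E_\theta\Big[a(e_k)\sum_{i\le k}s_\theta(X_i)\Big].\tag{1}$$

### 2.2. Payoffs

Let $\psi$ be a continuously differentiable real function on a neighborhood of $\Theta$. The receiver chooses $a\in\psi(\Theta)$ and obtains $-(a-\psi(\theta))^2$. The sender obtains $a$.

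### 2.3. Messages and technologies of disclosure

A closed preorder $\precsim$ on $\mathcal X$ describes censoring: record $x$ can be presented as any $x'\precsim x$. The sender can also omit and reorder records. Thus a message $m=(m_1,\dots,m_j)$ is feasible given $e=(x_1,\dots,x_k)$, written $m\precsim e$, if $m_i\precsim x_{\iota(i)}$ for all $i$ and some injection $\iota$. This is a closed preorder on $E$. *Pure omission* is the case in which $\precsim$ is equality on $\mathcal X$.

A function on $\mathcal X$ or $E$ is *monotone* if it is Borel and non-decreasing with respect to $\precsim$. Let $\mathcal C$ be the set of bounded, nonnegative, monotone functions on $\mathcal X$. For $f\in\mathcal C$, no feasible manipulation raises $\sum_if(x_i)$. We assume throughout:

**(A1)** If $t\ne\theta$ in $\Theta$ and $P_tf\le P_\theta f$ for all $f\in\mathcal C$, then $\psi(t)<\psi(\theta)$.

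**(A2)** If $\theta\in\Theta$, $h\ne0$, and $h\cdot P_\theta[fs_\theta]\le0$ for all $f\in\mathcal C$, then $h\cdot\nabla\psi(\theta)<0$.

(A1) says that censoring alone cannot make one state look like a different, weakly better one. (A2) is its infinitesimal version. Under pure omission, they say only that the model is identified and that $I(\theta)$ is nonsingular. Under any technology, they imply these two properties. If $d=1$ and $\psi(\theta)=\theta$, both hold as soon as the mean of some $f\in\mathcal C$ has a positive derivative throughout $\Theta$.

### 2.4. Equilibrium

The sender's strategy is a Markov kernel that selects $m\precsim e$. The receiver's strategy is a Borel function $\mathbf a:E\to\psi(\Theta)$. The *face value* of $e$ and the sender's *value function* are
$$\xi(e)=\mathbb E[\psi(\theta)\mid e],\qquad V(e)=\sup_{m\precsim e}\mathbf a(m).$$
A *truth-leaning equilibrium*, or simply an *equilibrium*, satisfies the following almost surely:

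- **(Sender optimality)** $\mathbf a(m)=V(e)$.
- **(Receiver optimality)** $\mathbf a(m)=\mathbb E[\psi(\theta)\mid m]$.
- **(Truth-leaning)** If $m\ne e$, then $\mathbf a(m)>\xi(e)$.

The last condition says that the sender conceals only to obtain more than her evidence is worth. On countable spaces, it follows from the two conditions of Hart, Kremer, and Perry (2017).

Lemma A.1 verifies their conclusions in our setting. An equilibrium exists, and $V$ is the almost surely unique minimizer of $\mathbb E(a(e)-\psi(\theta))^2$ over monotone $a$. Any strategy of the receiver induces a non-decreasing value function. Hence he cannot do better under another equilibrium selection or by committing to a strategy.

### 2.5. Notation

We write $\mathbb E_\theta$ for expectation given the state and $\mathbb E$ for expectation under the prior. Limits refer to the latter unless $\theta$ is fixed. Let $V_n$ be the equilibrium value in game $n$, and put
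$$\hat Pf=\frac1n\sum_{i\le N}f(X_i),\qquad G_n(f)=\sqrt n\,(\hat Pf-P_\theta f).$$
The sum is divided by $n$, not by $N$. Let $\Pi_\theta$ be the projection of $L^2(P_\theta)$ onto the monotone functions. Under pure omission, it is the identity.

Under mandatory full disclosure, the influence function and the asymptotic variance are
$$\ell_\theta=\nabla\psi^\top I^{-1}s_\theta,\qquad v_0(\theta)=\nabla\psi^\top I^{-1}\nabla\psi.$$

## 3. Equilibrium Characterization

### 3.1. An illustrative example

Let $P_\theta$ be normal with mean $\theta$ and variance one, and let $\psi(\theta)=\theta$. Let $N$ be Poisson, and consider pure omission. The score is $s(x)=x-\theta$.

Take a bounded monotone rule $a$. Let $f(x)$ be $n$ times the expected increase in $a$ when the record $x$ is added to the evidence. Monotonicity gives $f\ge0$. For a Poisson sample, $\operatorname{Cov}_\theta(a,\sum_ir(X_i))=P_\theta[fr]$ for every $r\in L^2(P_\theta)$. Therefore
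$$\frac{d}{d\theta}\mathbb E_\theta a=P_\theta[fs]\le P_\theta[fs^+]=\operatorname{Cov}_\theta\Big(a,\sum_is^+(X_i)\Big)\le\sqrt{\tfrac n2\operatorname{Var}_\theta a}.$$
A rule whose mean moves one for one with $\theta$ thus has variance at least $2/n$, twice the Cramér–Rao bound.

Now let $b=P_\theta s^+$, which does not depend on $\theta$, and choose the action $a$ that solves $\sum_i(X_i-a)^+=nb$. An extra record never lowers this action, and its asymptotic variance is $2/n$. This suggests that exactly half of the information survives in equilibrium, as our first theorem confirms.

### 3.2. Main results

Consider the following condition on the number of records.

**(N)** $\sigma_n^2/n\to\varphi\in[0,\infty)$, and $(N-n)/\sqrt n$ converges in distribution to $\mathcal N(0,\varphi)$.

Binomial, Poisson, and negative binomial counts give $\varphi<1$, $\varphi=1$, and $\varphi>1$, respectively. When $\varphi=0$, the second requirement follows from the first.

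If $\varphi>0$, let $\mathcal K_\theta$ be the cone of nonnegative monotone functions in $L^2(P_\theta)$. If $\varphi=0$, let it be the cone of monotone functions in $L^2(P_\theta)$ with mean zero. Define
$$v(\theta)=\min\Big\{\operatorname{Var}_\theta g+\varphi\,(P_\theta g)^2:\ g\in\mathcal K_\theta,\ \ P_\theta[gs_\theta]=\nabla\psi(\theta)\Big\}.\tag{2}$$

**Theorem 1 (Equilibrium value function).** *Assume (N). Problem (2) has a unique solution $g_\theta\in L^2(P_\theta)$. In every sequence of equilibria,*
$$\sqrt n\,\big(V_n-\psi(\theta)\big)-G_n(g_\theta)\longrightarrow0\quad\text{in }L^2.$$
*Consequently, $n\,\mathbb E(V_n-\psi(\theta))^2\to\mathbb E\,v(\theta)$. The pair $(\theta,\sqrt n(V_n-\psi(\theta)))$ converges in distribution to $(\theta,\sqrt{v(\theta)}\,\zeta)$, where $\zeta$ is standard normal and independent of $\theta$.*

We call $g_\theta$ the *credit function*. The equality constraint in (2) makes average credit track $\psi$. Monotonicity deters censoring, and nonnegativity deters omission. The receiver could make a bounded credit function nonnegative by adding a constant. But he would then reward the sender merely for having many records, and the term $\varphi(P_\theta g)^2$ is the cost of doing so.

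Normality of $N$ is used only for the lower bound on the receiver's loss. If $\sigma_n^2/n\to\varphi$ and $(N-n)^2/n$ is uniformly integrable, the proof still gives $\limsup n\,\mathbb E(V_n-\psi)^2\le\mathbb Ev$. So normal uncertainty is the worst case for a given variance.

**Corollary 2 (The credit function).** *For each $\theta$ there is $h\in\mathbb R^d$ such that the following holds with $u=\Pi_\theta(h\cdot s_\theta)$. If $\varphi=0$, then $g_\theta=u$. If $\varphi>0$, then $g_\theta=(u-c)^+$, where $c$ is the unique solution of*
$$P_\theta(c-u)^+=\varphi\,P_\theta(u-c)^+.\tag{3}$$
*If $d=1$, $\psi(\theta)=\theta$, and $\varphi>0$, take instead $u=\Pi_\theta s_\theta$ and the corresponding $c$. Then*
$$g_\theta=\frac{(u-c)^+}{J(\theta)},\qquad v(\theta)=\frac1{J(\theta)},\qquad J(\theta)=P_\theta\big[u\,(u-c)^+\big].$$
*For $\varphi=0$, these formulas hold with $u$ in place of $(u-c)^+$.*

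Thus $J$ is the Fisher information per record that survives strategic disclosure. The function $u$ is the equilibrium value function of a game with a single record and face value $h\cdot s_\theta$. The methods of Jiang (2019) and Rappoport (2025) apply to that smaller game.

For $\varphi<1$, (3) is the cutoff equation of Dye's model with a sender who is informed with probability $1-\varphi$. Unless $u=0$, the cutoff has the sign of $\varphi-1$.

We turn to the sender's behavior. Recall that $U_n$ is *contiguous* to $U_n'$ if $\Pr(U_n'\in A_n)\to0$ implies $\Pr(U_n\in A_n)\to0$ for all measurable sets $A_n$.

**Theorem 3 (Equilibrium strategies).** *Assume (N), and suppose that $v>v_0$ almost everywhere. The latter holds whenever $\varphi>0$ and $\nabla\psi\ne0$ almost everywhere. In every sequence of equilibria:*

1. *$\Pr(m=e)\to1/2$.*
2. *$(\theta,m)$ is contiguous to $(\theta,e)$.*
3. *The number of omitted records is $O_P(\sqrt n)$, and $\sum_ig_\theta(X_i)-\sum_ig_\theta(m_i)=o_P(\sqrt n)$.*

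By part 2, an audit that almost never rejects complete datasets almost never rejects equilibrium messages, even if the auditor knows the state. In particular, the sender discloses unfavorable records in nearly their natural proportion. Under pure omission with $\varphi>0$, part 3 says that she omits only $o_P(\sqrt n)$ records with credit above any fixed positive level.

Next, let $N$ be more dispersed than (N) allows. Define
$$H(\theta)=\{h:\ h\cdot P_\theta[fs_\theta]\le P_\theta f\ \text{ for all }f\in\mathcal C\},\qquad\kappa(\theta)=\max_{h\in H(\theta)}h\cdot\nabla\psi(\theta).$$
Informally, a small fraction $\varepsilon$ of extra records lets the sender imitate the state $\theta+\varepsilon h$ when $h\in H(\theta)$. We need a continuity condition for the next theorem only.

**(A3)** For each $\theta$ and $\varepsilon>0$, some $h$ with $h\cdot\nabla\psi(\theta)>\kappa(\theta)-\varepsilon$ lies in $H(t)$ for all $t\in\Theta$ near $\theta$.

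This holds if $\mathcal X$ is finite and all $p_\theta(x)$ are positive. It also holds if $\kappa\equiv0$.

**Theorem 4 (Large uncertainty).** *Assume (A3). Suppose that $\sigma_n/\sqrt n\to\infty$, that $\sigma_n/n\to0$, and that $(N-n)^2/\sigma_n^2$ is uniformly integrable. In every sequence of equilibria,*
$$\frac n{\sigma_n}\Big(V_n-\psi(\theta)-\kappa(\theta)\frac{N-n}n\Big)\longrightarrow0\quad\text{in }L^2.$$

No normality is needed here. The receiver's leading error comes from mistaking more evidence for better evidence. For pure omission with $\psi(\theta)=\theta$, we have $\kappa=1/\operatorname{ess\,sup}s_\theta$. If the score is unbounded above at every state, the theorem says only that the error is $o(\sigma_n/n)$.

Our last theorem locates the boundary of unraveling.

**Theorem 5 (Threshold for unraveling).** *Suppose that $\psi$ is not constant, that $\sigma_n=o(n)$, and that $(N-n)^2/\sigma_n^2$ is uniformly integrable (with $0/0=0$). Then $n\,\mathbb E(V_n-\xi)^2\to0$ if and only if both of the following hold:*

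1. *$\sigma_n=o(\sqrt n)$.*
2. *For almost every $\theta$, $\ell_\theta$ agrees $P_\theta$-almost surely with a monotone function.*

The quantity $\mathbb E(V_n-\xi)^2$ is the receiver's loss from voluntary rather than mandatory disclosure. Under pure omission, the second condition is automatic. So it is not enough for him to know $N$ with vanishing relative error. He must know it to within $o(\sqrt n)$.

## 4. Disclosure of Samples and Trading Records

### 4.1. Normal samples

Let records be normal, let $\psi$ be their mean, and consider pure omission. Let $z$ be the standardized record and $\Phi$ its distribution function.

**Proposition 6.** *Let $\varphi>0$.*

1. *If the variance is known, the surviving fraction of information is $J/I=1-\Phi(c)$, where $\mathbb E(c-z)^+=\varphi\,\mathbb E(z-c)^+$.*
2. *If the variance is also unknown, the credit function vanishes outside a bounded interval.*

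| $\varphi$ | 0.1 | 0.5 | 1 | 2 | 10 |
|---|---|---|---|---|---|
| Cutoff $c$ | −0.90 | −0.28 | 0 | 0.28 | 0.90 |
| $J/I$ | 0.82 | 0.61 | 0.50 | 0.39 | 0.18 |

*Table 1. Information that survives when the variance is known.*

By part 2, the best observations earn no credit when the variance is unknown. A receiver who rewarded them would reward a noisy process whose lower tail has been concealed.

### 4.2. Trading records

We now give each fund in a family a trading record of the kind studied by Jiang (2019). A record has $k\ge0$ weeks with probability $(1-\delta)\delta^k$, where $\delta\in(0,1)$. Each week is independently good with probability $\theta\in\Theta\subset(0,1)$, and $\psi(\theta)=\theta$. The family can hide any fund and remove the earliest weeks of any record. The indicator that the latest week exists and is good belongs to $\mathcal C$ and has mean $\delta\theta$, so (A1) and (A2) hold.

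Let $D_k$ be the number of good weeks among the latest $k$, minus $\theta k$. Let $M=\max_kD_k$ be the fund's best trailing excess performance, where $k=0$ is allowed.

**Proposition 7.** *If $\varphi=0$, the credit of a fund is proportional to $M-P_\theta M$. If $\varphi>0$, it is proportional to $(M-c)^+$, where $P_\theta(c-M)^+=\varphi P_\theta(M-c)^+$. As $\delta\to1$,*
$$\frac JI\longrightarrow\frac{(1+b)\exp(-b)}2,\qquad\text{where }b\ge0\text{ solves }(b-1)\exp(b)=\varphi-1.$$

Investors add up the amounts by which the funds' best trailing performances clear a common hurdle. With long records and a known number of funds, half of the information survives. With a Poisson number of funds, the fraction is $\exp(-1)$.

## 5. Conclusion

With many records, a disclosure game reduces to a variance minimization problem for one record. That problem determines how the receiver aggregates evidence and how much he learns. The technology of disclosure enters through an isotonic regression of the score, and uncertainty about the amount of evidence enters through a single cutoff.

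Some cases remain open. We do not identify the limit when $N$ has non-normal fluctuations of order $\sqrt n$, or the exact rate in Theorem 4 when $\kappa=0$. Our proofs also use independent records and quadratic loss.

## Appendix A. Proofs

### A.1. Preliminaries

We use two published results.

*Strassen's theorem* (Strassen, 1965, Theorem 11). Let $\nu_1,\nu_2$ be finite measures of equal mass on a Polish space with a closed preorder. If $\int f\,d\nu_1\le\int f\,d\nu_2$ for every bounded monotone $f$, then some coupling of $\nu_1$ and $\nu_2$ is concentrated on $\{(m,e):m\precsim e\}$.

*Contiguity of local alternatives* (van der Vaart, 1998, Theorem 7.2 and Example 6.5). Under our regularity assumption, if $h_k\to h$, then samples of size $k$ from $P_\theta$ and from $P_{\theta+h_k/\sqrt k}$ are mutually contiguous.

Monotone functions form a closed convex cone in $L^2$, because the upper limit of monotone functions is monotone. (Infinite values on null sets are allowed.) Recall that a point $u$ of a closed convex cone is the projection of $x$ if and only if $\langle x-u,f\rangle\le0$ for every $f$ in the cone, with equality at $f=u$.

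A value function $V$ is non-decreasing and universally measurable. It also has a monotone Borel version. For rational $q$, take a $\sigma$-compact subset of $\{V>q\}$ of the same probability. Its upper closure $U_q$ is a countable union of closed sets and lies in $\{V>q\}$. Then $\sup\{q:e\in U_q\}$, truncated below at $\min\psi$, is the required version.

The following identity is used repeatedly. Let $a$ be bounded and monotone on $E$, fix $\theta$, and put
$$f_k(x)=\mathbb E_\theta[a(e_{k-1},x)-a(e_{k-1})].$$
Then $f_k\in\mathcal C$. Since $a$ is symmetric in the records, every $r\in L^2(P_\theta)$ with mean zero satisfies
$$\mathbb E_\theta\Big[a(e_k)\sum_{i\le k}r(X_i)\Big]=kP_\theta[f_kr],\qquad P_\theta f_k=\mathbb E_\theta a(e_k)-\mathbb E_\theta a(e_{k-1}).\tag{4}$$

**Lemma A.1.** *An equilibrium exists. In every equilibrium, $V$ is the projection of $\xi$ onto the monotone functions. Almost surely, $m=e$ if and only if $V(e)\le\xi(e)$.*

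*Proof.* Take an equilibrium and a bounded monotone $f$. On $\{m\ne e\}$ we have $\xi(e)<\mathbf a(m)$ and $f(e)\ge f(m)$. Hence
$$\mathbb E[(\xi(e)-V(e))f(e)]\le\mathbb E[(\xi(e)-\mathbf a(m))f(m)]=0.$$
Also $\mathbb E[(\xi-V)V]=\mathbb E[(\psi-\mathbf a(m))\mathbf a(m)]=0$. So $V$ is the projection.

Truth-leaning gives $m=e$ when $V\le\xi$. For the converse, let $B=\{m:\xi(m)<\mathbf a(m)\}$. On $\{m\in B\}$ we have $\xi(e)<\mathbf a(m)$, whether or not $m=e$. Receiver optimality forces $\Pr(m\in B)=0$.

For existence, let $U$ be the projection, which we may take to have values in $\psi(\Theta)$. Let $F$ be the distribution of $e$. The measures $\nu_1=(\xi-U)^+F$ and $\nu_2=(U-\xi)^+F$ satisfy the hypothesis of Strassen's theorem. They give $U$ the same integral, so $U(m)=U(e)$ almost everywhere under the coupling.

Put $\mathbf a=\min(U,\xi)$. Types with $\xi\ge U$ disclose everything. The other types draw $m$ from the coupling, conditional on $e$. Almost every type obtains $U(e)$, and no feasible message yields more. Truth-leaning holds by construction. Finally, for every Borel $B$,
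$$\mathbb E[(\xi(e)-\mathbf a(m))\mathbf 1_{m\in B}]=\nu_1(B)-\nu_1(B)=0,$$
which is receiver optimality. ∎

**Lemma A.2.** *There are a finite set $\mathcal F\subset\mathcal C$ and $L<\infty$ such that, for all $\theta,t\in\Theta$,*
$$|t-\theta|\le\max_{f\in\mathcal F}(P_tf-P_\theta f)^++L\,(\psi(\theta)-\psi(t))^+.\tag{5}$$

*Proof.* Consider the functions $-\psi$ and $t\mapsto P_tf$ for $f\in\mathcal C$. By (A2), at each state and in each unit direction, one of them has a positive derivative. By compactness, there are finitely many of them, and a $\delta>0$, such that one always has derivative at least $2\delta$. Their gradients are uniformly continuous. So for some $\eta>0$, one of them increases by at least $\delta|t-\theta|$ from $\theta$ to $t$ whenever $|t-\theta|<\eta$.

By (A1), for each pair with $|t-\theta|\ge\eta$, some function of the same kind strictly increases from $\theta$ to $t$. These pairs form a compact set. After adding finitely many functions and reducing $\delta$, the bound holds for all pairs. Divide the chosen functions by $\delta$ and put $L=1/\delta$. ∎

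### A.2. Proof of Theorem 1

Lemma A.3 solves problem (2). Lemma A.4 constructs a monotone rule and gives the upper bound on the receiver's loss. Lemma A.5 gives the inequality behind the lower bound. Write
$$Q_\theta(f,g)=\operatorname{Cov}_\theta(f,g)+\varphi\,P_\theta f\,P_\theta g,\qquad Q_\theta(f)=Q_\theta(f,f).$$

**Lemma A.3.** *Problem (2) has a unique solution $g_\theta$, which has a jointly measurable version. The function $v$ is bounded. There is a bounded measurable map $\theta\mapsto h_\theta$ such that*
$$Q_\theta(g_\theta,f)\ge h_\theta\cdot P_\theta[fs_\theta]\quad\text{for }f\in\mathcal K_\theta\cup\mathcal C,\qquad h_\theta\cdot\nabla\psi(\theta)=v(\theta).\tag{6}$$
*For every $\varepsilon>0$, there is a countably valued Borel map $\theta\mapsto f^\theta\in\mathcal C$ such that*
$$Q_\theta(f^\theta-g_\theta)+|P_\theta[f^\theta s_\theta]-\nabla\psi(\theta)|\le\varepsilon.\tag{7}$$

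*Proof.* Fix $\theta$ and drop it from the notation. The vector $\nabla\psi$ is interior to the convex cone $\{P[fs]:f\in\mathcal C\}$. Otherwise, separation gives $h\ne0$ with $h\cdot P[fs]\le0\le h\cdot\nabla\psi$ for all $f\in\mathcal C$, contrary to (A2).

Each $f\in\mathcal C$ lies in $\mathcal K$, after centering if $\varphi=0$. In that case, centering changes neither $Q$ nor $P[fs]$. Also, $Q^{1/2}$ is a Hilbert norm equivalent to the $L^2$ norm (on functions with mean zero, if $\varphi=0$). So (2) has a unique solution $g$.

The value of (2), as a function of the right side of its equality constraint, is convex and finite near $\nabla\psi$. Let $2h$ be a subgradient there. For $f\in\mathcal K$,
$$Q(f)\ge Q(g)+2h\cdot(P[fs]-\nabla\psi).$$
Apply this to $g+\lambda f$ as $\lambda\downarrow0$, and to $\lambda g$ for $\lambda$ near $1$. This gives (6).

The vectors satisfying (6) are bounded uniformly in $\theta$. If not, take $\theta_k\to\theta$ and such vectors $h_k$ with $|h_k|\to\infty$ and $h_k/|h_k|\to\bar h$. Since $h_k\cdot\nabla\psi(\theta_k)=v(\theta_k)\ge0$, we have $\bar h\cdot\nabla\psi(\theta)\ge0$ and $v(\theta_k)=O(|h_k|)$. For $f\in\mathcal C$, Cauchy–Schwarz gives
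$$h_k\cdot P_{\theta_k}[fs_{\theta_k}]\le\sqrt{v(\theta_k)Q_{\theta_k}(f)}=O(|h_k|^{1/2}).$$
Thus $\bar h\cdot P_\theta[fs_\theta]\le0$ for all $f\in\mathcal C$, contrary to (A2). Let $B$ be the uniform bound. Then $v\le B\max|\nabla\psi|$.

By (6), every $f\in\mathcal C$ satisfies $Q(f-g)\le Q(f)-v+2B|P[fs]-\nabla\psi|$. Hence the function
$$\Psi_f(\theta)=Q_\theta(f)+(2B+1)\,|P_\theta[fs_\theta]-\nabla\psi(\theta)|,$$
which is continuous, satisfies $\Psi_f-v\ge Q(f-g)+|P[fs]-\nabla\psi|$.

There is a countable subset of $\mathcal C$ that is dense in $\mathcal C$ in every $L^2(P_\theta)$. To obtain it, fix a dominating probability measure, and for each integer bound take a countable $L^2$-dense subset of the members of $\mathcal C$ with that bound. Truncating $g$, and adding a constant if $\varphi=0$, shows that $v=\inf_f\Psi_f$ over this countable set. So $v$ is Borel. The first $f$ with $\Psi_f(\theta)\le v(\theta)+\varepsilon$ satisfies (7).

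Along $\varepsilon=4^{-k}$, these functions (centered if $\varphi=0$) converge $P_\theta$-almost surely to $g_\theta$. Their upper limit is a jointly measurable version. Finally, (6) reduces to countably many linear constraints with Borel coefficients, so $h_\theta$ has a measurable selection. ∎

**Lemma A.4 (Upper bound).** *Let $0<\tau_n\to0$, and put $T_n(f)=(\hat Pf-P_\theta f)/\tau_n$. Let $\Gamma_n$ be measurable functions of $(\theta,e)$. Suppose that:*

1. *The sequences $\Gamma_n^2$ and $T_n(f)^2$, for each $f\in\mathcal C$, are uniformly integrable.*
2. *For every $\varepsilon>0$, there is a countably valued Borel map $\theta\mapsto f^\theta\in\mathcal C$ such that, for each $\theta$,*
$$|P_\theta[f^\theta s_\theta]-\nabla\psi(\theta)|\le\varepsilon,\qquad\limsup_n\mathbb E_\theta(T_n(f^\theta)-\Gamma_n)^2\le\varepsilon.$$

*Then $\limsup_n\tau_n^{-2}\,\mathbb E(V_n-\psi)^2\le\limsup_n\mathbb E\Gamma_n^2$.*

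*Proof.* We construct a crude rule with controlled tails and a precise rule that works with high probability, and then combine them. Write $\tau=\tau_n$. With $\mathcal F$ from Lemma A.2, define
$$S_t=\max_{f\in\mathcal F}(P_tf-\hat Pf)^+,\qquad\Delta_t=\max_{f\in\mathcal F}|\hat Pf-P_tf|.$$
The shortfall $S_t$ is non-increasing in the evidence. By (5),
$$|t-\theta|\le S_t+\Delta_\theta+L(\psi(\theta)-\psi(t))^+.\tag{8}$$

*The crude rule.* Let $\Lambda$ be a Lipschitz constant of $\psi$, and put $\alpha=\max_{t\in\Theta}\{\psi(t)-\Lambda S_t\}$. This rule is monotone. Taking $t=\theta$ gives $\alpha\ge\psi(\theta)-\Lambda\Delta_\theta$. Applying (8) to states with $\psi(t)\ge\psi(\theta)$ gives $\alpha\le\psi(\theta)+\Lambda\Delta_\theta$. Hence $Y^\alpha=(\alpha-\psi(\theta))/\tau$ has uniformly integrable squares.

*The precise rule.* Fix $K>1$ and $\varepsilon>0$. Approximate the level sets of $\theta\mapsto f^\theta$ by finite unions of boxes. This gives a finitely valued map $t\mapsto\tilde f^t\in\mathcal C$ and a set $\Theta'$ of prior probability at least $1-\varepsilon$ such that, for each $\theta\in\Theta'$, we have $\tilde f^t=f^\theta$ for all $t$ near $\theta$. Define
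$$\beta=\sup\Big\{\psi(t)+\min\big(\hat P\tilde f^t-P_t\tilde f^t,\ K\tau\big):\ t\in\Theta,\ S_t<K\tau\Big\},$$
with $\sup\emptyset=-\infty$. More evidence enlarges the feasible set and raises the objective. Also, $\beta$ is a lower semicontinuous function of finitely many sample sums. Thus $\beta$ is monotone. Let $Y^\beta=(\beta-\psi(\theta))/\tau$.

Fix $\theta\in\Theta'$, write $f=f^\theta$, and consider the event
$$A=\{\Delta_\theta<K\tau,\ |T_n(f)|\le K\}.$$
On $A$, the choice $t=\theta$ is feasible and yields $\psi(\theta)+\tau T_n(f)$. Any feasible $t$ that does at least as well has $\psi(t)\ge\psi(\theta)-2K\tau$. By (8), it satisfies $|t-\theta|\le2(1+L)K\tau$.

For large $n$, depending on $\theta$, all such $t$ have $\tilde f^t=f$. The gradient of $t\mapsto\psi(t)-P_tf$ at $\theta$ has norm at most $\varepsilon$, so this function changes by at most $2\varepsilon|t-\theta|$. Therefore, on $A$,
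$$0\le Y^\beta-T_n(f)\le4\varepsilon(1+L)K.\tag{9}$$

*The combination.* Fix $R>0$, and let $a$ be the median of $\alpha-R\tau$, $\beta$, and $\alpha+R\tau$. This rule is monotone, and
$$\Big|\frac{a-\psi(\theta)}\tau-\Gamma_n\Big|\le\min\big(|Y^\beta-\Gamma_n|,2R\big)+\big(|\Gamma_n-Y^\alpha|-R\big)^+.$$
The last term tends to zero in $L^2$ as $R\to\infty$, uniformly in $n$. It does not involve $K$ or $\varepsilon$.

Outside $A$, we have $\Delta_\theta\ge K\tau$, or $|\Gamma_n|>K-1$, or $|T_n(f^\theta)-\Gamma_n|>1$. Use (9), Chebyshev's inequality, and the reverse Fatou lemma over $\theta$. For a constant $C$ independent of $R$, $K$, and $\varepsilon$, they give
$$\limsup_n\mathbb E\min\big(|Y^\beta-\Gamma_n|,2R\big)^2\le4R^2\Big(2\varepsilon+\frac C{(K-1)^2}\Big)+32\varepsilon^2(1+L)^2K^2+2\varepsilon.$$
Let $\varepsilon\to0$, then $K\to\infty$, and then $R\to\infty$. By Lemma A.1, $V_n$ has no larger loss than $a$, and the result follows. ∎

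**Lemma A.5 (Information inequality).** *Assume (N), fix $\theta$, and let $r=g_\theta-h_\theta\cdot s_\theta$. If the functions $a_n$ on $E$ are monotone and $|a_n|\le K$, then*
$$\liminf_n\mathbb E_\theta[a_n(e)G_n(r)]\ge0.$$

*Proof.* Let $\gamma=P_\theta r=P_\theta g_\theta$ and $y(k)=\mathbb E_\theta a_n(e_k)$. By (6), $\operatorname{Cov}_\theta(r,f)\ge-\varphi\gamma P_\theta f$ for every $f\in\mathcal C$. By (4),
$$\mathbb E_\theta\Big[a_n(e_k)\sum_{i\le k}(r(X_i)-\gamma)\Big]\ge-\varphi\gamma\,k\,\big(y(k)-y(k-1)\big),\tag{10}$$
where both sides are zero for $k=0$. If $\varphi=0$, then $\gamma=0$, and averaging over $k=N$ proves the lemma.

Let $\varphi>0$. We first treat a particular count $N'$. It is binomial with success probability $1-\varphi$ if $\varphi<1$, Poisson if $\varphi=1$, and negative binomial if $\varphi>1$. Choose it to have mean $n'$ with $|n'-n|\le1$, and variance $\varphi n'$. In all three cases,
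$$\varphi k\Pr(N'=k)=\big(n'+(\varphi-1)(k-1)\big)\Pr(N'=k-1).$$
Summing against $y(k-1)$ and rearranging gives the familiar Stein identity
$$\varphi\,\mathbb E[N'(y(N')-y(N'-1))]=\mathbb E[(N'-n')y(N')].$$
Together with (10), it yields the exact inequality
$$\mathbb E_\theta\Big[a_n(e_{N'})\Big(\sum_{i\le N'}r(X_i)-n'\gamma\Big)\Big]\ge0.\tag{11}$$

We now transfer (11) to $N$. Couple $N$ and $N'$ by their quantiles, and use the same records for both. Both $(N-n)/\sqrt n$ and $(N'-n)/\sqrt n$ converge to $\mathcal N(0,\varphi)$, together with their second moments. So $(N-N')/\sqrt n\to0$ in $L^2$. It follows that
$$G_n(r)-n^{-1/2}\Big(\sum_{i\le N'}r(X_i)-n'\gamma\Big)\longrightarrow0\quad\text{in }L^2.$$
Moreover, $a_n(e_k)$ is non-decreasing in $k$ along every sample path. Therefore
$$\begin{aligned}\mathbb E_\theta|a_n(e_N)-a_n(e_{N'})|&=\sum_{k\ge1}\big(y(k)-y(k-1)\big)\,|\Pr(N\ge k)-\Pr(N'\ge k)|\\&\le2K\sup_k|\Pr(N\ge k)-\Pr(N'\ge k)|.\end{aligned}$$
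The right side tends to zero because the common limit distribution is continuous. Since $a_n$ is bounded, the difference also tends to zero in $L^2$. Dividing (11) by $\sqrt n$ completes the proof. ∎

*Proof of Theorem 1.* For $r\in L^2(P_\theta)$,
$$G_n(r)=n^{-1/2}\sum_{i\le N}(r(X_i)-P_\theta r)+P_\theta r\,\frac{N-n}{\sqrt n}.$$
Thus $\mathbb E_\theta G_n(r)^2=\operatorname{Var}_\theta r+(\sigma_n^2/n)(P_\theta r)^2\to Q_\theta(r)$. Conditioning on $N$ shows that, for fixed $\theta$, $G_n(r)$ converges in distribution to $\mathcal N(0,Q_\theta(r))$.

By (N), $(N-n)^2/n$ is uniformly integrable. If $r$ is bounded, the first term above has bounded fourth moments, so $G_n(r)^2$ is uniformly integrable. For fixed $\theta$, this extends to all $r\in L^2(P_\theta)$ by approximation. By dominated convergence, $G_n(r_\theta)^2$ is uniformly integrable under the prior whenever $\sup_\theta P_\theta r_\theta^2<\infty$.

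Put $Y_n=\sqrt n(V_n-\psi(\theta))$. By (7), Lemma A.4 applies with $\tau_n=n^{-1/2}$ and $\Gamma_n=G_n(g_\theta)$. Hence
$$\limsup_n\mathbb EY_n^2\le\lim_n\mathbb EG_n(g_\theta)^2=\mathbb Ev.\tag{12}$$

Let $y_n(\theta)=\mathbb E_\theta V_n$. The gradient in (1) is $O(\sqrt k)$ uniformly in $\theta$, so we may average (1) over $N$. This gives $\nabla y_n(\theta)=\mathbb E_\theta[Y_nG_n(s_\theta)]$, and hence $|\nabla y_n|^2\le\operatorname{tr}I(\theta)\,\mathbb E_\theta Y_n^2$.

By (12) and the lower bound on $\pi$, the gradients $\nabla y_n$ are bounded in $L^2(\Theta)$, and $y_n\to\psi$ in $L^2(\Theta)$. Integration by parts against smooth test functions shows that $\nabla y_n\to\nabla\psi$ weakly in $L^2(\Theta)$. Testing against $\pi(\theta)h_\theta$ gives
$$\mathbb E[Y_nG_n(h_\theta\cdot s_\theta)]\longrightarrow\mathbb E[h_\theta\cdot\nabla\psi]=\mathbb Ev.\tag{13}$$

Let $R_n=G_n(g_\theta-h_\theta\cdot s_\theta)$, and let $Y_n^K$ be $Y_n$ clipped to $[-K,K]$. For fixed $\theta$, $Y_n^K$ is monotone in $e$. Lemma A.5 and Fatou's lemma give $\liminf_n\mathbb E[Y_n^KR_n]\ge0$. Also,
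$$|\mathbb E[(Y_n-Y_n^K)R_n]|\le\|Y_n\|_2\,\|R_n\mathbf 1_{|Y_n|>K}\|_2.$$
By uniform integrability, this tends to zero as $K\to\infty$, uniformly in $n$. Hence $\liminf_n\mathbb E[Y_nR_n]\ge0$. Adding (13) gives $\liminf_n\mathbb E[Y_nG_n(g_\theta)]\ge\mathbb Ev$. With (12),
$$\limsup_n\mathbb E\big(Y_n-G_n(g_\theta)\big)^2\le\mathbb Ev-2\,\mathbb Ev+\mathbb Ev=0.$$
The remaining assertions follow from the properties of $G_n$ above. ∎

We record one special case. Take pure omission and $N\equiv k$, for which (A1) and (A2) continue to hold. The restriction of $\xi$ to $\mathcal X^k$ extends to a monotone function, equal to $\min\psi$ on shorter lists and $\max\psi$ on longer ones. So $V=\xi$ almost surely. The solution of (2) is $\ell_\theta$. Theorem 1 thus gives the classical expansion
$$\sqrt k\,\big(\xi(e_k)-\psi(\theta)\big)-k^{-1/2}\sum_{i\le k}\ell_\theta(X_i)\longrightarrow0\quad\text{in }L^2.\tag{14}$$
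The function $\xi$ depends neither on the technology nor on the distribution of $N$.

### A.3. Proof of Corollary 2

Take $h=h_\theta$ and drop $\theta$. By (6), $g$ is the projection of $h\cdot s$ onto $\mathcal K$ for the inner product $Q$. Constants are monotone, so $u=\Pi(h\cdot s)$ has mean zero. This settles the case $\varphi=0$.

Let $\varphi>0$. Equation (3) is equivalent to $c-(\varphi-1)P(u-c)^+=0$. The left side is continuous, with slope at least $\min(1,\varphi)$, so there is a unique root. Put $w=(u-c)^+\in\mathcal K$. For $f\in\mathcal K$,
$$Q(w,f)=P[f\,(w+(\varphi-1)Pw)]=P[f\max(u,c)]\ge P[fu]\ge P[f\,h\cdot s].$$
At $f=w$, the first inequality is an equality. So is the second. Indeed, $w$ and $u-w=\min(u,c)$ are both monotone, so their $L^2$ inner products with $h\cdot s-u$ are nonpositive, and these inner products sum to zero. Thus $w$ is the projection, and $g=w$.

If $d=1$ and $\psi(\theta)=\theta$, then $h=v>0$ by (6). The projection and the cutoff are positively homogeneous, so $g=v\,(u-c)^+$ with $u=\Pi s$. The constraint $P[gs]=1$ and the equality just proved give $vJ=1$. The case $\varphi=0$ is the same. ∎

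### A.4. Proof of Theorem 3

Let $W_n=\sqrt n(V_n-\xi)$. It is bounded in $L^2$, since $\mathbb E(V_n-\xi)^2\le\mathbb E(V_n-\psi)^2$. By Theorem 1 and (14),
$$W_n=G_n(g_\theta-\ell_\theta)+o_P(1).$$
The constraint in (2) gives $\operatorname{Cov}_\theta(g_\theta,\ell_\theta)=v_0$, so $Q_\theta(g_\theta-\ell_\theta)=v-v_0$. This is at least $\varphi(P_\theta g_\theta)^2$, which is positive if $\varphi>0$ and $\nabla\psi\ne0$. Under (N) alone, we obtain
$$W_n\longrightarrow\sqrt{v(\theta)-v_0(\theta)}\,\zeta\quad\text{in distribution}.\tag{15}$$

*Part 1.* The limit in (15) is symmetric and has no atom at zero. By Lemma A.1, $\Pr(m=e)=\Pr(W_n\le0)\to1/2$.

*Part 2.* Write $\triangleleft$ for contiguity. We first show that $m\triangleleft e$. Receiver optimality gives $\mathbb E[W_n\mathbf 1_{m\in B}]=0$ for every Borel $B$, and $m=e$ when $W_n\le0$. Therefore $\mathbb E[W_n^+\mathbf 1_{m\in B}]=\mathbb E[W_n^-\mathbf 1_{e\in B}]$. For every $\eta>0$, it follows that
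$$\Pr(m\in B)\le\Pr(e\in B)+\Pr(0<W_n<\eta)+\eta^{-1}\|W_n\|_2\Pr(e\in B)^{1/2}.$$
With (15), this proves $m\triangleleft e$. In particular, a statistic that is $O_P(1)$ at $e$ is also $O_P(1)$ at $m$. Note also that $V_n(m)=V_n(e)$ almost surely, because $\mathbf a(m)\le V_n(m)\le V_n(e)=\mathbf a(m)$.

Next, let $\hat\theta(e)$ be a measurable minimizer of $t\mapsto\Delta_t(e)$, with $\Delta$ as in Lemma A.4. Interchanging $t$ and $\theta$ in (5) if necessary gives $|t-\theta|\le\max_{f\in\mathcal F}|P_tf-P_\theta f|$. Hence $|\hat\theta(e)-\theta|\le2\Delta_\theta(e)=O_P(n^{-1/2})$.

The statistics $\Delta_{\hat\theta}$ and $V_n-\psi(\hat\theta)$ are $O_P(n^{-1/2})$ at $e$, and therefore also at $m$. Since $m\precsim e$ and $V_n(m)=V_n(e)$, both
$$\max_{f\in\mathcal F}(P_{\hat\theta(m)}f-P_\theta f)^+\qquad\text{and}\qquad\psi(\theta)-\psi(\hat\theta(m))$$
are $O_P(n^{-1/2})$. By (5), so is $\hat\theta(m)-\theta$.

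Now let $\omega$ be an independent standard normal vector in $\mathbb R^d$, and put $\omega_n=\omega/\sqrt n$. We claim that
$$(\theta,m)\triangleleft(\theta+\omega_n,m)\triangleleft(\hat\theta(m)+\omega_n,m)\triangleleft(\hat\theta(e)+\omega_n,e)\triangleleft(\theta+\omega_n,e)\triangleleft(\theta,e).$$
The third relation follows from $m\triangleleft e$, since a common Markov kernel preserves contiguity. The second and fourth hold because, given $(\theta,e,m)$, they compare normal distributions whose means are $O_P(1)$ standard deviations apart.

For the first and fifth, it suffices that $(\theta+\omega_n,e)$ and $(\theta,e)$ be mutually contiguous, since $m$ is drawn from $e$ by a common kernel. Condition on $\omega$. The density of $t=\theta+\omega_n$ converges to $\pi$ in $L^1$. Given $t$, the records come from $P_{t-\omega_n}$. Since $N/n\to1$ in probability, this sample and one from $P_t$ are mutually contiguous. Contiguity passes to mixtures over $t$ and $\omega$, by taking almost everywhere convergent subsequences and using dominated convergence. This proves the claim and part 2.

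*Part 3.* The length of $e$ is $n+O_P(\sqrt n)$, and hence so is the length of $m$. By part 2, the expansion in Theorem 1 also holds in probability with $m$ in place of $e$. Subtract the two expansions and use $V_n(m)=V_n(e)$. ∎

### A.5. Proof of Theorem 4

*Duality.* The function $b\mapsto\inf\{P_\theta f:f\in\mathcal C,\ P_\theta[fs_\theta]=b\}$ is nonnegative, convex, and positively homogeneous. It is finite near $\nabla\psi(\theta)$, as shown in Lemma A.3. A subgradient $h$ at that point belongs to $H(\theta)$, and $h\cdot\nabla\psi$ equals the infimum. No member of $H(\theta)$ gives more. Thus the maximum defining $\kappa$ is attained, and
$$\kappa(\theta)=\inf\{P_\theta f:\ f\in\mathcal C,\ P_\theta[fs_\theta]=\nabla\psi(\theta)\}.$$
The maximizers are bounded by some $B$ uniformly in $\theta$. Otherwise, a limit of normalized maximizers would violate (A2). Hence
$$\kappa(\theta)=\inf_f\big\{P_\theta f+(B+1)|P_\theta[fs_\theta]-\nabla\psi(\theta)|\big\},$$
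where $f$ ranges over the countable set from Lemma A.3. So $\kappa$ is bounded and upper semicontinuous. The first $f$ within $\varepsilon$ of this infimum has $|P_\theta[fs_\theta]-\nabla\psi|\le\varepsilon$ and $|P_\theta f-\kappa|\le(B+1)\varepsilon$.

*Upper bound.* Put $\tau=\sigma_n/n$, $Z=(N-n)/\sigma_n$, and $Y_n=(V_n-\psi)/\tau$. For $f\in\mathcal C$, we have $T_n(f)-ZP_\theta f\to0$ in $L^2$, because $n/\sigma_n^2\to0$. Lemma A.4 with $\Gamma_n=\kappa(\theta)Z$ gives $\limsup\mathbb EY_n^2\le\mathbb E\kappa^2$. As in Theorem 1, it remains to prove
$$\liminf_n\mathbb E[Y_n\kappa(\theta)Z]\ge\mathbb E\kappa^2.\tag{16}$$

*Lower bound.* Fix $\varepsilon>0$. The sets $H(\theta)$ are convex. So (A3), upper semicontinuity of $\kappa$, and a partition of unity give a smooth field $h(\theta)\in H(\theta)$ with $h\cdot\nabla\psi\ge\kappa-\varepsilon$. Let $w\ge0$ be smooth, with compact support in the interior of $\Theta$. Put $y_k(\theta)=\mathbb E_\theta V_n(e_k)$, and define
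$$b(k)=\int w\,(y_k-\psi)\,d\theta,\qquad\rho(k)=\int_\Theta|y_k-\psi|\,d\theta,\qquad A=\int w\,h\cdot\nabla\psi\,d\theta.$$
By (1), (4), and the definition of $H$, we have $h\cdot\nabla y_j\le j(y_j-y_{j-1})$. Multiply by $w$ and integrate by parts. With $C=\|\operatorname{div}(wh)\|_\infty$, this gives
$$j\,\big(b(j)-b(j-1)\big)\ge A-C\rho(j).\tag{17}$$

Call $k$ *good* if $\rho(k)\le\sqrt\tau$ and $k\le n(1+\sqrt\tau)$. Since $\mathbb E\rho(N)=O(\tau)$, $N$ is good with probability tending to one. If $k'<k$ are good and $k'<j\le k$, then $y_{k'}\le y_j\le y_k$, so $\rho(j)\le2\sqrt\tau$. Sum (17), and recall that $b$ is non-decreasing. Uniformly over good pairs,
$$b(k)-b(k')\ge(A-o(1))\frac{k-k'}n.$$

Let $(N',Z')$ be an independent copy of $(N,Z)$. Then
$$\begin{aligned}\int w\,\mathbb E_\theta[Y_nZ]\,d\theta&=\frac n{2\sigma_n^2}\,\mathbb E\big[(b(N)-b(N'))(N-N')\big]\\&\ge\frac{A-o(1)}2\,\mathbb E\big[(Z-Z')^2\mathbf 1_{N,N'\text{ good}}\big].\end{aligned}$$
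By uniform integrability, the last expression tends to $A\ge\int w(\kappa-\varepsilon)\,d\theta$. Let $\varepsilon\to0$. The functions $\theta\mapsto\mathbb E_\theta[Y_nZ]$ are bounded in $L^2(\Theta)$, so we may then let $w\to\kappa\pi$ in $L^2(\Theta)$. This proves (16). ∎

We also verify (A3) for finite $\mathcal X$ with positive probabilities. Let $h$ be $1-\eta$ times a maximizer at $\theta$, for small $\eta>0$. Then $P_\theta[f(1-h\cdot s_\theta)]\ge\eta P_\theta f$ for $f\in\mathcal C$. For $t$ near $\theta$, the function $(p_t/p_\theta)(1-h\cdot s_t)$ is uniformly within $\eta$ of $1-h\cdot s_\theta$. Hence $h\in H(t)$.

### A.6. Proof of Theorem 5

Suppose first that $\sigma_n=o(\sqrt n)$. Then (N) holds with $\varphi=0$, and $v(\theta)=v_0(\theta)$ exactly when $\ell_\theta\in\mathcal K_\theta$. By (15), condition 2 is necessary. If it holds, then $n\mathbb E(V_n-\psi)^2\to\mathbb Ev_0$. Also, (14) and Fatou's lemma give $\liminf n\mathbb E(\xi-\psi)^2\ge\mathbb Ev_0$. Sufficiency follows from
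$$\mathbb E(V_n-\xi)^2=\mathbb E(V_n-\psi)^2-\mathbb E(\xi-\psi)^2.$$

It remains to show that condition 1 is necessary. Suppose that $n\mathbb E(V_n-\xi)^2\to0$, but that $\sigma_n^2/n$ stays away from zero along a subsequence. Let $N'$ be an independent copy of $N$. The variables $(N-N')^2/\sigma_n^2$ are uniformly integrable with mean $2$. So for some $\varepsilon>0$, we have $\Pr(N-N'\ge\varepsilon\sqrt n)\ge\varepsilon$ along the subsequence.

Put
$$Y(j)=\sqrt n\,\big(V_n(e_j)-\psi(\theta)\big),\qquad U(j)=n^{-1/2}\sum_{i\le j}\ell_\theta(X_i),\qquad\eta(j)=\|Y(j)-U(j)\|_2.$$
Since $N/n\to1$ in probability, our supposition and (14) give $\eta(N)\to0$ in probability. We can therefore choose integers $k'<k$, both $n+o(n)$, with $k-k'\ge\varepsilon\sqrt n$ and $\eta(k),\eta(k')\to0$.

For $k'\le j\le k$, we have $Y(k')\le Y(j)\le Y(k)$, and $\|U(j)-U(k)\|_2\to0$ uniformly. Thus $\eta(j)\to0$ uniformly in this range, and $\mathbb E[Y(k)-Y(k')]\to0$. Consequently, we can choose $j\in(k',k]$ with
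$$\sqrt n\;\mathbb E[Y(j)-Y(j-1)]\longrightarrow0.$$

Let $r_\theta=\operatorname{sign}\ell_\theta-P_\theta\operatorname{sign}\ell_\theta$, so that $|r_\theta|\le2$. By (4),
$$\mathbb E\Big[Y(j)\,n^{-1/2}\sum_{i\le j}r_\theta(X_i)\Big]\le\frac{2j}{\sqrt n}\,\mathbb E[Y(j)-Y(j-1)]\longrightarrow0.$$
Since $\eta(j)\to0$, the left side tends to $\mathbb E\,P_\theta|\ell_\theta|$. This is positive because $\psi$ is not constant, a contradiction. ∎

### A.7. Proof of Proposition 6

Part 1 follows from Corollary 2 and the identity $\mathbb E[z(z-c)^+]=1-\Phi(c)$.

For part 2, the scores are proportional to $z$ and $z^2-1$. By Corollary 2, $g$ is the positive part of a polynomial in $z$ of degree at most two. The constraint in (2) requires $\mathbb E[gz]>0$ and $\mathbb E[g(z^2-1)]=0$.

Suppose that the coefficient of $z^2$ is nonnegative. Then $g$ is convex. It is nonnegative and not constant, so it is not affine. Integrating by parts twice gives $\mathbb E[g(z^2-1)]=\int\Phi'\,dg'>0$, a contradiction. So the coefficient is negative, and $g$ has bounded support. ∎

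### A.8. Proof of Proposition 7

Let $T$ be the length of a record and $D=D_T$. The score is $D/(\theta(1-\theta))$. We show that $\Pi_\theta D=M-P_\theta M$. The argument uses the same lack of memory as Jiang's (2019) solution of the one-record game.

Let $R=M-D-P_\theta M$, which has mean zero. Condition on $T\ge k$ and on the latest $k$ weeks. The earlier weeks form an independent copy of a record, with statistics $M'$ and $D'$. We have $M-D\ge M'-D'$, with equality if $D_k=\max_{j\le k}D_j$. So the conditional mean of $R$ is nonnegative, and it is zero in the latter case.

Every monotone $f$ can be written as
$$f=f(\emptyset)+\sum_{k\ge1}\lambda_k\mathbf 1_{T\ge k},$$
where $\lambda_k\ge0$ depends only on the latest $k$ weeks. Hence $P_\theta[fR]\ge0$ for monotone $f\in L^2$. For $f=M$, the increment $\lambda_k$ is positive only at a new maximum, so $P_\theta[MR]=0$. These are the conditions for the projection. Corollary 2 now gives the credit function. For $\varphi>0$, it also gives
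$$\frac JI=\frac{\operatorname{Cov}_\theta(M,(M-c)^+)}{\operatorname{Var}_\theta D}.$$
The same formula holds for $\varphi=0$ with $c=0$.

Rescale so that $\operatorname{Var}_\theta D=2$, and let $\delta\to1$. By Donsker's theorem, $M$ converges in distribution to the maximum of a standard Brownian motion up to an independent exponential time with mean $2$. That maximum is exponential with mean one. Doob's inequality bounds the fourth moments of $M$, so the cutoff and the covariance also converge. For the exponential distribution, the cutoff equation is $b-1+\exp(-b)=\varphi\exp(-b)$, and the covariance is $(1+b)\exp(-b)$. ∎
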